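\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\title{A short proof of polynomial decay\\ for the dissipative wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}

This paper gives an elementary proof of a theorem of K. D. Phung \cite{Ph} on damped waves in a domain with two parallel flat faces. Rays bouncing between these faces may avoid the damping forever. The geometric control condition of C. Bardos, G. Lebeau and J. Rauch \cite{BLR} then fails, and the general theory of G. Lebeau \cite{Le} gives only logarithmic decay for regular data. Z. Liu and B. Rao \cite{LR} obtained a polynomial rate on a square. Phung obtained a rate $t^{-\delta}$, with an unspecified $\delta>0$, in a partially cubic domain. His proof combines a construction of reflected Fourier integral operators with the observability theorem of \cite{BLR}.

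Later work follows a stationary route. N. Burq and M. Hitrik \cite{BH} estimated the resolvent on partially rectangular planar domains damped on the whole non-rectangular part. H. Nishiyama \cite{Ni} showed that a continuous damping near the boundary of that part is enough. N. Anantharaman and M. L\'eautaud \cite{AL} proved that the energy decays like $1/t$ whenever the Schr\"odinger group is observable from the damping. Their argument returns from the resolvent to the energy through the theorem of A. Borichev and Y. Tomilov \cite{BT}.

Here we prove Phung's theorem, with $\delta=1$, by two integrations by parts on the evolution equation itself. We use no resolvent estimate, Fourier analysis, observability theorem, unique continuation or compactness argument. We first fix the geometry and the equations, and then state the result.

\subsection{The geometry}

Let $m_1,m_2,\rho>0$. As in \cite{Ph}, $\Omega\subset\mathbb{R}^3$ is a bounded connected open set with $C^\infty$ boundary $\partial\Omega=\Gamma_1\cup\Gamma_2\cup\Upsilon$, where
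\[
\Gamma_1=[-m_1,m_1]\times[-m_2,m_2]\times\{\rho\},\qquad
\Gamma_2=[-m_1,m_1]\times[-m_2,m_2]\times\{-\rho\},
\]
and $\Upsilon$ is a compact surface with boundary $\partial\Gamma_1\cup\partial\Gamma_2$ that does not meet $(-m_1,m_1)\times(-m_2,m_2)\times\mathbb{R}$. We fix a neighborhood $\Theta$ of $\Upsilon$ in $\mathbb{R}^3$ and put $\omega=\Omega\cap\Theta$.

The only feature of the flat faces that we need is that the outward normal $\nu=(\nu_1,\nu_2,\nu_3)$ satisfies
\begin{equation}\label{geo}
\nu_1=0\quad\text{on }\partial\Omega\setminus\Upsilon .
\end{equation}
We write $R=\sup_\Omega|x_1|$ and $\partial_j=\partial/\partial x_j$. The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Outside the Appendix all functions are real; complex solutions are handled through their real and imaginary parts.

\subsection{The equations}

The problem under study is
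\begin{equation}\label{eq}
\left\{
\begin{array}{rll}
\partial_t^2w-\Delta w+\alpha(x)\partial_tw&=0&\quad\text{in }\Omega\times\mathbb{R}_+,\\
w&=0&\quad\text{on }\partial\Omega\times\mathbb{R}_+,\\
(w,\partial_tw)(\cdot,0)&=(w_0,w_1)&\quad\text{in }\Omega,
\end{array}
\right.
\end{equation}
where $\alpha\in L^\infty(\Omega)$ is non-negative and, for some constant $\alpha_0$,
\begin{equation}\label{pos}
\alpha\geq\alpha_0>0\quad\text{a.e. in }\omega .
\end{equation}
In \cite{Ph} this hypothesis is written ``$\alpha>0$ in $\omega$''. It is used there in the form (\ref{pos}), in Section 3, to bound integrals over $\omega$ by the dissipation. This reading is necessary: the Appendix shows that the theorem is false if $\alpha$ is merely positive at each point of $\omega$. Since $\Theta$ may be shrunk, (\ref{pos}) covers every non-negative $\alpha\in C(\overline\Omega)$ that is positive on $\Upsilon$.

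The letter $c$ stands for constants that may depend on $\Omega$, $\Theta$, $\alpha_0$, $\|\alpha\|_{L^\infty}$ and the cut-off function in use, but never on time or on the solution. For a function $u(x,t)$ we set
\[
\Box u=\partial_t^2u-\Delta u,\qquad
\E(u,t)=\|\partial_tu(\cdot,t)\|^2+\|\nabla u(\cdot,t)\|^2 ,
\]
and we call $u$ \emph{regular} if
\[
u\in C\big([0,\infty);H^2\cap H^1_0(\Omega)\big)\cap C^1\big([0,\infty);H^1_0(\Omega)\big)\cap C^2\big([0,\infty);L^2(\Omega)\big).
\]

We use the standard well-posedness theory (see \cite{Pa}). The operator $\A(f,g)=(g,\Delta f-\alpha g)$, with domain $D(\A)=(H^2\cap H^1_0)(\Omega)\times H^1_0(\Omega)$, generates a contraction semigroup on $H_0^1(\Omega)\times L^2(\Omega)$. Data in $D(\A)$ give a regular solution $w$, and
\begin{equation}\label{energy}
\E(w,T)+2\int_0^T\!\!\int_\Omega\alpha|\partial_tw|^2\,dx\,dt=\E(w,0)\qquad\text{for all }T\ge0 .
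\end{equation}
In particular the energy is non-increasing. The space $D(\A^2)$ is dense in $D(\A)$. For data in $D(\A^2)$, the function $\partial_tw$ is also a regular solution, with data $(w_1,\Delta w_0-\alpha w_1)$.

\subsection{Main result}

\noindent Theorem.- \textit{There is $C>0$ such that, for all $(w_0,w_1)\in(H^2\cap H^1_0)(\Omega)\times H^1_0(\Omega)$ and all $T>0$, the solution of} (\ref{eq}) \textit{satisfies}
\begin{equation}\label{main}
T\,\E(w,T)\leq\int_0^T\E(w,t)\,dt\leq C\,\|(w_0,w_1)\|^2_{H^2(\Omega)\times H^1(\Omega)} .
\end{equation}

\bigskip

This contains the main theorem of \cite{Ph}, with $\delta=1$. The proof works unchanged in any dimension, for any smooth bounded domain and any compact $\Upsilon\subset\partial\Omega$ satisfying (\ref{geo}).

The idea is as follows. The field $x_1\partial_1$ is tangent to the flat faces, so as a multiplier it produces no boundary term on them. It controls only the derivative $\partial_1$, but this is enough to control the $L^2$ norm. We apply it to $\partial_tw$, cut off near $\Upsilon$. The $L^2$ norm obtained is then the kinetic energy of $w$, and all the error terms are bounded by the dissipation of $w$ and of $\partial_tw$.

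The ingredients are known. The multiplier is of Rellich--Morawetz type. Its combination with the Poincar\'e inequality in the $x_1$ direction is the argument of N. Burq, A. Hassell and J. Wunsch \cite[Section 3]{BHW} for quasimodes of the stadium, and Lemma 1 below is a time-dependent version of it. Related multipliers give resolvent estimates in \cite{CSGS} and \cite{DK}. Lemma 2 is the usual equipartition estimate for locally distributed damping, as in \cite{Zu}. The device of applying an estimate to $\partial_tw$ also appears in \cite{Ph}. We do not claim the exponent $1$ as new, in view of the works quoted above. Our contribution is the observation that these ingredients bound $\int_0^\infty\E(w,t)\,dt$ directly.

Section 2 contains the two lemmas and Section 3 proves the Theorem. The Appendix only discusses hypothesis (\ref{pos}) and is not used in the proof.

\section{Multiplier inequalities}

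\subsection{The tangential multiplier}

\noindent Lemma 1.- \textit{Let $z$ be a regular function that vanishes, for all $t$, in a fixed neighborhood of $\Upsilon$. Then for all $T>0$,}
\[
\int_0^T\|z\|^2dt\leq R^4\int_0^T\|\Box z\|^2dt+2R^3\big(\E(z,0)+\E(z,T)\big).
\]

\medskip

\noindent Proof.- Put $Mf=2x_1\partial_1f+f$. If $f\in H^1(\Omega)$ vanishes near $\Upsilon$, then (\ref{geo}) gives
\begin{equation}\label{skew}
(f,Mf)=\int_\Omega\partial_1(x_1f^2)\,dx=\int_{\partial\Omega}x_1\nu_1f^2\,d\sigma=0 .
\end{equation}
On $\partial\Omega$ we have $z=0$ and $\partial_1z=\nu_1\partial_\nu z=0$, so $Mz\in H^1_0(\Omega)$. Applying (\ref{skew}) to $\partial_tz$ and to each $\partial_jz$, we find
\begin{align*}
(\partial_t^2z,Mz)&=\frac{d}{dt}(\partial_tz,Mz)-(\partial_tz,M\partial_tz)=\frac{d}{dt}(\partial_tz,Mz),\\
(-\Delta z,Mz)&=(\nabla z,\nabla Mz)=\sum_j(\partial_jz,M\partial_jz)+2\|\partial_1z\|^2=2\|\partial_1z\|^2 .
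\end{align*}
By (\ref{skew}) again, $z$ and $Mz$ are orthogonal. Hence
\begin{equation}\label{pyth}
\|z\|^2+\|Mz\|^2=\|Mz-z\|^2\leq4R^2\|\partial_1z\|^2 .
\end{equation}
The last three formulas give
\[
\|z\|^2+\|Mz\|^2+2R^2\frac{d}{dt}(\partial_tz,Mz)\leq2R^2(\Box z,Mz)\leq R^4\|\Box z\|^2+\|Mz\|^2 .
\]
Cancel $\|Mz\|^2$ and integrate over $(0,T)$. The endpoint terms are bounded by (\ref{pyth}), which gives $|(\partial_tz,Mz)|\leq2R\|\partial_tz\|\,\|\partial_1z\|\leq R\,\E(z,t)$. \hfill$\blacksquare$

\subsection{Equipartition of the energy}

\noindent Lemma 2.- \textit{Let $\phi\in C^\infty(\overline\Omega)$, and let $u$ be a regular solution of $\Box u+\alpha\partial_tu=0$. Then for all $T>0$,}
\[
\int_0^T\|\phi\nabla u\|^2dt\leq\int_0^T\big(2\|\phi\,\partial_tu\|^2+4\|u\nabla\phi\|^2\big)\,dt+c\,\E(u,0).
\]

\medskip

\noindent Proof.- Multiplying the equation by $\phi^2u$ gives
\begin{align*}
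\frac{d}{dt}\int_\Omega\phi^2\Big(u\,\partial_tu+\frac\alpha2u^2\Big)dx
&=\|\phi\,\partial_tu\|^2-\|\phi\nabla u\|^2-2(\phi\nabla u,u\nabla\phi)\\
&\leq\|\phi\,\partial_tu\|^2-\tfrac12\|\phi\nabla u\|^2+2\|u\nabla\phi\|^2 .
\end{align*}
By the Poincar\'e inequality, the integral on the left is bounded in absolute value by $c\,\E(u,t)\leq c\,\E(u,0)$. It remains to integrate over $(0,T)$. \hfill$\blacksquare$

\section{Proof of the main result}

The first inequality in (\ref{main}) holds because the energy is non-increasing. Both sides of the second are continuous functions of the data in $D(\A)$, so we may assume $(w_0,w_1)\in D(\A^2)$. Set
\[
v=\partial_tw,\qquad N=\|(w_0,w_1)\|^2_{H^2(\Omega)\times H^1(\Omega)} .
\]
Then $w$ and $v$ are regular solutions, and $\E(w,0)+\E(v,0)\leq cN$. Applying (\ref{energy}) to both, and using $\alpha_0\mathbf{1}_\omega\le\alpha\le\|\alpha\|_{L^\infty}$, we get
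\begin{equation}\label{diss}
\int_0^T\!\!\int_\omega\big(|v|^2+|\partial_tv|^2\big)\,dx\,dt+\int_0^T\|\alpha\,\partial_tv\|^2dt\leq cN .
\end{equation}

Choose $\psi\in C_0^\infty(\mathbb{R}^3)$ supported in $\Theta$ and equal to $1$ near $\Upsilon$. Lemma 2 with $u=v$ and $\phi=\psi$, together with (\ref{diss}), yields
\begin{equation}\label{grad}
\int_0^T\|\psi\nabla v\|^2dt\leq cN .
\end{equation}
The function $z=(1-\psi^2)v$ is regular, vanishes near $\Upsilon$, and satisfies
\[
\Box z=-(1-\psi^2)\,\alpha\,\partial_tv+4\nabla\psi\cdot(\psi\nabla v)+\Delta(\psi^2)\,v .
\]
Thus $\int_0^T\|\Box z\|^2dt\leq cN$ by (\ref{diss}) and (\ref{grad}). Also $\E(z,t)\leq c\,\E(v,t)\leq cN$ by the Poincar\'e inequality. Lemma 1 now gives $\int_0^T\|z\|^2dt\leq cN$. Since $\partial_tw=z+\psi^2v$, and the last term is controlled by (\ref{diss}), we obtain
\[
\int_0^T\|\partial_tw\|^2dt\leq cN .
\]
Finally, Lemma 2 with $u=w$ and $\phi=1$ gives
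\[
\int_0^T\E(w,t)\,dt\leq3\int_0^T\|\partial_tw\|^2dt+c\,\E(w,0)\leq cN .
\]
This proves (\ref{main}). \hfill$\blacksquare$

\section{Appendix}

We show that (\ref{pos}) cannot be replaced by pointwise positivity. The example uses whispering gallery modes and a weighted estimate of Agmon type, both classical.

\bigskip

\noindent Proposition.- \textit{There are a domain $\Omega$ as in Section 1.1 and a bounded continuous $\alpha$, positive at every point of $\Omega$, for which no estimate}
\begin{equation}\label{false}
\E(w,t)\leq Ct^{-\delta}\|(w_0,w_1)\|^2_{H^2(\Omega)\times H^1(\Omega)}
\end{equation}
\textit{with $C,\delta>0$ holds for all $t>0$ and all data in $D(\A)$.}

\bigskip

\noindent Proof.- Use cylindrical coordinates $(r,\theta,x_3)$. Let $\Omega$ be a smooth convex solid of revolution obtained from $\{r<1,\ |x_3|<2\}$ by rounding its edges inside the region $\{r>1/2,\ |x_3|>1\}$. It is admissible with $\rho=2$ and $m_1=m_2=1/4$. Put $d=1-r$ and $\alpha=e^{-1/d}$.

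The Dirichlet Laplacian commutes with rotations about the axis. For $n\geq1$, let $\mu_n$ be its lowest eigenvalue on functions of the form $f(r,x_3)e^{in\theta}$, and let $e_n$ be a corresponding normalized eigenfunction. The test function $g(n^{2/3}d)\,g(x_3)e^{in\theta}$, with a fixed nonzero $g\in C_0^\infty(0,1/2)$, shows that
\[
\mu_n\leq n^2+cn^{4/3}.
\]

Fix an integer $k\geq2$ and set $I_j=\int_\Omega d^j|e_n|^2dx$. Multiply $-\Delta e_n=\mu_ne_n$ by $d^{2k}\overline{e_n}$, integrate, and take real parts. Since $|\nabla d|=1$ a.e. and $r^{-2}\geq1+d$, we get
\[
\mu_nI_{2k}+k^2I_{2k-2}=\|\nabla(d^ke_n)\|^2\geq n^2\|r^{-1}d^ke_n\|^2\geq n^2(I_{2k}+I_{2k+1}).
\]
Define $s>0$ by $s^{2k+1}=I_{2k+1}$. H\"older's inequality gives $I_j\leq s^j$ for $0\le j\leq2k+1$. Therefore $n^2s^3\leq cn^{4/3}s^2+k^2$, and so $s\leq C_kn^{-2/3}$. Since $\alpha^2\leq C'_kd^{2k+1}$ and $k$ is arbitrary, the positive numbers $\varepsilon_n=\|\alpha e_n\|$ decay faster than any power of $n$.

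The undamped wave $u=\mu_n^{-1/2}\cos(t\sqrt{\mu_n})\,e_n$ has energy $1$, and its data have squared $H^2\times H^1$ norm at most $cn^2$. Let $w$ solve (\ref{eq}) with the same data. Then $y=w-u$ has zero data and satisfies $\Box y+\alpha\partial_ty=-\alpha\partial_tu$. The right-hand side has norm at most $\varepsilon_n$, so the energy inequality gives $\E(y,t)^{1/2}\leq\varepsilon_nt$. At $t=1/(2\varepsilon_n)$ we therefore have $\E(w,t)\geq1/4$. Then (\ref{false}) would imply $1/4\leq cC\,n^2(2\varepsilon_n)^\delta$, which fails for large $n$. \hfill$\blacksquare$

\end{document}
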